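\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bq}{\mathbf q}
\newcommand{\bB}{\mathsf B}
\newcommand{\bD}{\mathsf D}
\newcommand{\bH}{\mathsf H}
\newcommand{\ul}{\underline\lambda}
\newcommand{\uw}{\underline w}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Ball}{B}
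\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypx}{Hypothesis}
\newenvironment{hypothesis}[1]{\renewcommand\thehypx{#1}\hypx}{\endhypx}

\begin{document}
\title{Random gluing of metric spaces:\\ multifractal blocks and the critical gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We glue independent copies of a random compact measured metric space, one after the other and at random places. The $n$-th copy, or \emph{block}, has size about $n^{-\alpha}$ and weight about $n^{-\beta}$. Sénizergues computed the Hausdorff dimension $S(d)$ of the set $\cL$ of leaves of the limiting space when all small balls of radius $r$ in a block have mass $r^{d+o(1)}$. We remove this homogeneity assumption. For $\beta>1$ we bound $\dimh\cL$ in terms of the fine and coarse multifractal spectra of the block. Under the multifractal formalism the bounds agree and give
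\[\dimh\cL=\sup_{a\ge0}\,\bigl(S(a)-I(a)\bigr),\]
where $I$ is the large deviation rate function of the local dimension. Without the formalism, either bound can be the true value. We also sharpen the result for homogeneous blocks. When $\beta>1$, $\alpha d<1$ and the errors in the assumptions are logarithmic, the Hausdorff measure of $\cL$ in the gauge $r^{S(d)+\kappa/(\log\log 1/r)^2}$ is infinite for $\kappa\le\kappa_*$ and zero for $\kappa>\kappa_*$, with an explicit $\kappa_*>0$. No gauge gives it a positive finite measure.
\end{abstract}

\section{Introduction}

Aldous \cite{Ald} obtained the Brownian continuum random tree by cutting a half-line into segments and attaching each segment to a uniform point of the tree formed by the earlier ones. Curien and Haas \cite{CH} ran this procedure with deterministic lengths $n^{-\alpha+o(1)}$ and found a compact tree whose leaves have Hausdorff dimension $1/\alpha$. Sénizergues \cite{Sen} replaced the segments by random metric spaces and let their weights differ from their sizes. He discovered that, when the weights are summable, the dimension of the leaves can depend on the dimension $d$ of the pieces.

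His theorem requires the measure on each piece to be $d$-dimensional uniformly, at every point. We address two questions that it leaves open: what replaces $d$ when the measure is not homogeneous, and how large the set of leaves is at its critical dimension.

\paragraph{The model and the main results}
Let $(\bB,\bD,\rho,\nu)$ be a random compact metric space with a root $\rho$ and a Borel probability measure $\nu$, and let $(\bB_n,\bD_n,\rho_n,\nu_n)_{n\geq1}$ be independent copies of it. Fix scaling factors $\lambda_n>0$ and weights $w_n\ge0$, with $w_1>0$. The block $\bb_n$ is $\bB_n$ with distances multiplied by $\lambda_n$. Start from $\cT_1=\bb_1$, and obtain $\cT_{n+1}$ by identifying the root of $\bb_{n+1}$ with a point of $\cT_n$ drawn proportionally to $w_1\nu_1+\dots+w_n\nu_n$. Let $\cT$ be the completion of $\bigcup_n\cT_n$. The points of $\cL:=\cT\setminus\bigcup_n\cT_n$ are the \emph{leaves}.

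We are interested in $\lambda_n\approx n^{-\alpha}$ and $w_n\approx n^{-\beta}$. For $\beta>1$ and $a\geq0$, set
\[S(a):=\frac{2\beta-1-2\sqrt{(\beta-1)(\beta-\alpha a)}}{\alpha}\quad\text{if }a<\frac1\alpha,\qquad S(a):=\frac1\alpha\quad\text{otherwise}.\]
For homogeneous blocks of dimension $d$, \cite[Theorem~1]{Sen} states that $\dimh\cL$ equals $1/\alpha$ if $\beta\le1$ and $S(d)$ if $\beta>1$.

To describe a general block, let $X$ be a point with law $\nu$ given $\bB$, and let $V_r:=\nu(\Ball(X,r))$. All balls are closed. The lower and upper local dimensions $\underline d(x)$ and $\overline d(x)$ are the lower and upper limits of $\log\nu(\Ball(x,r))/\log r$ as $r\to0$. Let $d_\nu\in[0,\infty]$ be the essential supremum of $\underline d(X)$. Let $F(a)$ be the smallest $t\ge0$ such that $\dimh\{x\in\bB:\overline d(x)\le a\}\le t$ almost surely. We define two rate functions on $[0,\infty)$:
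\[I(a):=\liminf_{r\to0}\frac{\log\Pp(V_r\le r^a)}{\log r}\in[0,\infty],\qquad
J(a):=\begin{cases}0&\text{if }a\le d_\nu,\\ a-F(a)&\text{if }a>d_\nu.\end{cases}\]
Thus $a-I(a)$ is a coarse multifractal spectrum and $F(a)$ is a fine one. We say that the block \emph{obeys the multifractal formalism} if $a-I(a)\le F(a)$ for all $a>d_\nu$, that is, if $I\ge J$. The hypotheses named in the following statements are given after them. Hypothesis $H$ only asks that the block be non-degenerate and that its diameter have moments.

\begin{theorem}\label{thm:dim}
Assume Hypotheses $\triangle_{\alpha,\beta}$ and $H$. Almost surely, $\cT$ is compact and the following holds.
\begin{enumerate}
\item If $\beta\le1$, then $\dimh\cL=1/\alpha$.
\item If $\beta>1$, then
\[s_-:=\sup_{a\ge0}\bigl(S(a)-J(a)\bigr)\ \le\ \dimh\cL\ \le\ \sup_{a\ge0}\bigl(S(a)-I(a)\bigr)=:s_+.\]
In particular, $\dimh\cL=s_-=s_+$ whenever the block obeys the multifractal formalism.
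\end{enumerate}
\end{theorem}

Write $N_r(A)$ for the least number of balls of radius $r$ that cover a set $A$.

\begin{corollary}\label{cor}
Assume Hypotheses $\triangle_{\alpha,\beta}$ and $H$, with $\beta>1$.
\begin{enumerate}
\item If $d_\nu\ge d$ and $\E N_r(\bB)\le r^{-d+o(1)}$, then $\dimh\cL=S(d)$ a.s. If $d_\nu\ge1/\alpha$, then $\dimh\cL=1/\alpha$ a.s.
\item Let $\nu$ be the self-similar measure, with positive probabilities $(\mathsf p_i)$, of a finite family of similarities of a Euclidean space with ratios $(\mathsf r_i)$ that satisfies the open set condition. Let $\bB$ be its support. Then a.s.
\[\dimh\cL=\max_{\bq}\bigl(S(a_\bq)-a_\bq+d_\bq\bigr),\qquad
a_\bq:=\frac{\sum q_i\log\mathsf p_i}{\sum q_i\log\mathsf r_i},\quad d_\bq:=\frac{\sum q_i\log q_i}{\sum q_i\log\mathsf r_i},\]
where $\bq=(q_i)$ ranges over probability vectors.
\end{enumerate}
\end{corollary}

When $s_-<s_+$, Theorem~\ref{thm:dim} does not determine the dimension. No statement in terms of these spectra could do so.

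\begin{proposition}\label{prop:sharp}
Let $\lambda_n=n^{-\alpha}$ and $w_n=n^{-\beta}$ with $\alpha>0$ and $\beta>1$. There are two deterministic blocks with the same $I$, $F$ and $d_\nu$, and with $s_-<s_+$, such that a.s.\ $\dimh\cL=s_-$ for one and $\dimh\cL=s_+$ for the other.
\end{proposition}

Our second theorem goes beyond the dimension in the regime found by Sénizergues. A \emph{gauge} is a continuous non-decreasing function $h:[0,\infty)\to[0,1]$ that vanishes exactly at $0$, and $\cH^h$ is the associated Hausdorff measure.

\begin{theorem}\label{thm:gauge}
Let $\beta>1$ and $0\le d<1/\alpha$, and assume Hypothesis $H_d^{\log}$. Set
\[\gamma:=\frac{\sqrt{\beta-\alpha d}}{\sqrt{\beta-\alpha d}-\sqrt{\beta-1}},\qquad
\kappa_*:=\bigl(S(d)-d\bigr)\frac{\gamma(\log\gamma)^2}{4(\gamma-1)},\]
and let $h_\kappa$ be a gauge with $h_\kappa(r)=r^{S(d)+\kappa/(\log\log1/r)^2}$ for small $r$. Then, almost surely,
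\[\cH^{h_\kappa}(\cL)=\infty\quad\text{if }\kappa\le\kappa_*,\qquad\cH^{h_\kappa}(\cL)=0\quad\text{if }\kappa>\kappa_*.\]
Moreover, for every gauge $h$ we have $\cH^h(\cL)\in\{0,\infty\}$ a.s. This last statement needs no assumption other than $\sum w_n<\infty$.
\end{theorem}

Since $\kappa_*>0$, the $S(d)$-dimensional Hausdorff measure of $\cL$ is not $\sigma$-finite, and no correction by a power of $\log(1/r)$ makes it finite. By contrast, the Brownian tree has the exact gauge $r^2\log\log(1/r)$, see \cite{DLG}.

\paragraph{Hypotheses of the theorems}
One condition on the sequences serves for all values of $\beta$.

\begin{hypothesis}{$\triangle_{\alpha,\beta}$}
Here $\alpha>0$ and $\beta\in\R$. The bounds $\lambda_n\le n^{-\alpha+o(1)}$ and $w_n\le n^{-\beta+o(1)}$ hold, and there is a strictly increasing sequence of integers $g_n=n^{1+o(1)}$ such that $\lambda_{g_n}=n^{-\alpha+o(1)}$ and $w_{g_n}=n^{-\beta+o(1)}$.
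\end{hypothesis}

\begin{hypothesis}{$H$}
We have $\Pp(X\ne\rho)>0$, and $\diam\bB$ has finite moments of all orders.
\end{hypothesis}

Each of the three hypotheses on the sequences in \cite{Sen} implies $\triangle_{\alpha,\beta}$. The hypothesis $H_d$ made there on the blocks implies $H$ and the first assumption of Corollary~\ref{cor}(i). So our results contain \cite[Theorem~1]{Sen}; we check this in Appendix~\ref{app:hyp}.

The constant $\kappa_*$ is sensitive to errors of size $n^{o(1)}$, so for Theorem~\ref{thm:gauge} we only allow logarithmic ones.

\begin{hypothesis}{$H_d^{\log}$}
There is a constant $C>0$ such that:
\begin{enumerate}
\item for large $n$, both $n^\alpha\lambda_n$ and $n^\beta w_n$ lie in $[(\log n)^{-C},(\log n)^C]$, and $\E\exp((\diam\bB)^{1/C})<\infty$;
\item $\E N_r(\bB)\le r^{-d}(\log1/r)^C$ for small $r$;
\item with positive probability, $X\ne\rho$ and $V_r\le r^d(\log1/r)^C$ for all small enough $r$.
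\end{enumerate}
\end{hypothesis}

This implies $\triangle_{\alpha,\beta}$ and $H$. The conditions on the block hold for segments, for circles, and for any deterministic block whose measure is Ahlfors regular.

\paragraph{Motivations}
Inhomogeneity matters already for trees. Let the block be $[0,1]$, and let the binary digits of $X$ be independent with parameter $p\in(0,1)\setminus\{1/2\}$. For $\alpha\le1<\beta$, Corollary~\ref{cor}(ii) gives
\begin{equation}\label{eq:between}S(d_\nu)<\dimh\cL<S(1).\end{equation}
So neither the dimension of the block nor that of its measure is the right substitute for $d$.

The results are also new for the simplest blocks. The weights $w_n=1/n$ satisfy none of the hypotheses of \cite{Sen}, and they are covered by Theorem~\ref{thm:dim}(i). For the circles drawn in \cite[Figure~1]{Sen}, where $\alpha=3/5$ and $\beta=3/2$, Theorem~\ref{thm:gauge} applies with $\gamma=3(3+\sqrt5)/4$ and $\kappa_*\approx0.061$.

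\paragraph{Indications on the proofs}
The upper-bounds come from a recursive inequality for the expected Hausdorff content of the leaves above a block. It develops the iterated coverings of \cite[Section~4.2]{Sen}. There, the substructures grafted on a block are covered either collectively or one by one, according to their index. Here the choice also depends on the mass of $\nu$ around the grafting point.

For the lower-bounds we follow, as in \cite[Section~5.2]{Sen}, lines of descent through windows of indices that grow doubly exponentially. We force these lines to leave each block through a set that is atypical for $\nu$. We then estimate an expected energy, as is classical for percolation on trees \cite{Lyo}. No concentration estimate is needed, which is why we can do without uniform control of the blocks.

In Theorem~\ref{thm:gauge}, both bounds reduce to a second-order difference inequality whose characteristic polynomial has the double root $\gamma$. The factor $1/4$ in $\kappa_*$ is the one in Kneser's criterion \cite{Kne}: the equation $x''+\chi x/t^2=0$ has an eventually positive solution if and only if $\chi\le1/4$.

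\paragraph{Related constructions}
Amini, Devroye, Griffiths and Olver \cite{ADGO} gave a boundedness criterion for the gluing of segments. Since \cite{Sen}, dimensions have been computed for limits of preferential attachment graphs \cite{Sen2}, decorated stable trees \cite{SSS}, a limit of minimal spanning forests \cite{AS} and inhomogeneous continuum random trees \cite{BR}. These spaces are self-similar or are built with infinite total weight, and some of these results need fewer moments than we do. For general blocks with summable weights, we know of no improvement on \cite{Sen}.

Theorem~\ref{thm:dim}(ii) has a counterpart for random covering sets, whose dimension Ekström and Persson \cite{EP} bounded by a fine and a coarse spectrum. In that problem too, the fine spectrum gives only a lower-bound in general \cite{JMS}. We use no result from these two papers.

\paragraph{Plan of the paper}
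Section~\ref{sec:frame} sets up the construction and proves the zero--infinity law. Section~\ref{sec:typical} describes the ancestral lines of two typical points. The upper-bounds are proved in Section~\ref{sec:upper} and the lower-bounds in Section~\ref{sec:lower}. The Appendix compares our hypotheses with those of \cite{Sen} and proves Corollary~\ref{cor} and Proposition~\ref{prop:sharp}.

\section{General framework}\label{sec:frame}

\subsection{Construction and notation}
As in \cite[Section~2.1 and Appendix~A.1]{Sen}, the blocks and $\cT$ are realised as random closed subsets of fixed Polish spaces. All $\sigma$-fields are completed. The letters $c$ and $C$ denote positive constants that may change from line to line. We set $W_n:=w_1+\dots+w_n$ and $p_n:=w_n/W_n$, and $\haut(x):=\bD(\rho,x)$ for a point $x$ of an unscaled block.

We build $\cT$ from independent triples $\omega_n=(\bB_n,(X_{n,m})_{m>n},U_n)$. Given $\bB_n$, the points $X_{n,m}$ are i.i.d.\ with law $\nu_n$. For $n\geq2$, the parent $U_n$ is independent of the rest of the triple, and $\Pp(U_n=j)=w_j/W_{n-1}$ for $j<n$. If $U_m=n$, we write $m\to n$ and glue the root of $\bb_m$ at the point $X_{n,m}$ of $\bb_n$.

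Let $\cT(\bb_n)$ be the closure of the union of $\bb_n$ and its descendants, and let $\cL_n:=\cL\cap\cT(\bb_n)$. As metric spaces, they are determined by
\[\cG_n:=\sigma\bigl(\bB_n,(X_{n,m})_{m>n},\omega_{n+1},\omega_{n+2},\dots\bigr),\]
which is independent of $(\omega_1,\dots,\omega_{n-1},U_n)$.

A leaf $x$ lies at some distance $\delta>0$ from the compact set $\cT_n$. Points of two different substructures grafted on $\cT_n$ are joined through $\cT_n$, so all points at distance less than $\delta/2$ from $x$ belong to the same substructure. This gives two partitions into relatively open sets:
\begin{equation}\label{eq:partition}
\cL=\bigsqcup_{m>n,\ U_m\le n}\cL_m,\qquad\cL_n=\bigsqcup_{m\to n}\cL_m.
\end{equation}

\subsection{A zero--infinity law}
Fix a gauge $h$ and let $\bH_n:=\sup\{\cH^h(\Gamma):\Gamma\subset\cL_n\text{ compact}\}$. The event $\{\bH_n>t\}$ is the projection of a Borel set, so $\bH_n$ is $\cG_n$-measurable.

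\begin{proposition}\label{prop:01}
The variable $\bH_1$ is a.s.\ constant. If $W_\infty:=\sum w_n<\infty$, then $\cH^h(\cL)\in\{0,\infty\}$ a.s.
\end{proposition}

\begin{proof}
The first claim is the tail argument of \cite[Section~2.3]{Sen}. A compact subset of $\cL$ splits along \eqref{eq:partition} into finitely many compact pieces. Hence $\bH_1=\sum_{m>n}\ind{U_m\le n}\bH_m$, which is a function of $(\omega_m)_{m>n}$. By Kolmogorov's law, $\bH_1$ is a.s.\ equal to a constant $z\in[0,\infty]$.

Taking expectations, and using that $\bH_m$ is independent of $U_m$, we get
\[z=W_n\sum_{m>n}\frac{\E\bH_m}{W_{m-1}}\qquad\text{for all }n\geq 1.\]
If $z$ and $W_\infty$ are finite, the right-hand side tends to $0$, so $z=0$. Finally, if $\cH^h(\cL)<\infty$ then $\cH^h(\cL)=\bH_1$, because finite Borel measures on a Polish space are inner regular.
\end{proof}

\subsection{The function \texorpdfstring{$S$}{S}}\label{sec:S}
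Let $\beta>1$ and $b:=\beta-1$. The function $S$ is continuous, and $S'(a)=\sqrt{b/(\beta-\alpha a)}\in(0,1)$ for $a<1/\alpha$. So $S$ is non-decreasing and $1$-Lipschitz, and $S(a)-a$ is strictly decreasing. With each $a<1/\alpha$ we associate the constants
\[P:=1-\alpha a,\qquad Q:=\alpha(S(a)-a)=\bigl(\sqrt{P+b}-\sqrt b\bigr)^2,\qquad\gamma:=1+\sqrt{b/Q}.\]
Since $P-Q=2\sqrt{bQ}$, we have for all real $x$
\begin{equation}\label{eq:square}
b-(x-1)(P-Qx)=Qx^2-(P+Q)x+P+b=Q(x-\gamma)^2.
\end{equation}
For $a=d$, this $\gamma$ is the one in Theorem~\ref{thm:gauge}, and
\begin{equation}\label{eq:kappa}
\frac{\alpha\kappa_*(\gamma-1)}{Q\gamma(\log\gamma)^2}=\frac14.
\end{equation}

\section{Study of two typical points}\label{sec:typical}

We recall the description of ancestral lines used in \cite{CH} and \cite[Section~3.1]{Sen}. Fix $n\ge1$ and $\epsilon>0$, and let $q:=\Pp(\haut(X)\ge\epsilon)$. Given the construction, choose an index $U$ with law $(w_j/W_n)_{j\le n}$ and a point $Y\in\bb_U$ with law $\nu_U$. The \emph{line} of $Y$ consists of $U$ and its ancestors. For $i\le n$, let $\xi_i$ indicate that $i$ is on this line. Let $\zeta_i$ indicate that, in addition, the projection of $Y$ on $\bb_i$ has height at least $\epsilon$ in $\bB_i$. Primes refer to a second, conditionally independent choice. The two lines \emph{meet at $j$} if $j$ is their largest common index.

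\begin{lemma}\label{lem:lines}
The $\xi_i$ are independent Bernoulli variables with parameters $p_i$, and the $\zeta_i$ are independent Bernoulli variables with parameters $qp_i$. For every non-negative function $\Psi$ that is non-decreasing in each coordinate,
\[\E\bigl[\Psi(\zeta,\zeta');\text{ the lines meet at }j\bigr]\le p_j^2\,\E\Psi(\tilde\zeta,\tilde\zeta').\]
Here the pairs $(\tilde\zeta_i,\tilde\zeta_i')$ are independent, and the $j$-th pair is $(1,1)$. For $i\ne j$ both entries are Bernoulli with parameter $qp_i$; they are independent if $i>j$ and equal if $i<j$.
\end{lemma}

\begin{proof}
Reveal the lines for $i=n,n-1,\dots,1$. Given what has been seen above $i$, the next index on a line is one of the variables $U,U',U_m$, conditioned to be at most $i$. So it equals $i$ with probability $p_i$. In that case the block $\bB_i$ and the projection of the marked point on it form a fresh copy of $(\bB,X)$. Until the lines meet, they use distinct variables and distinct blocks, and afterwards they coincide. The inequality follows by dropping the constraint that they do not meet above $j$, and by bounding $\zeta_j$ and $\zeta'_j$ by $1$.
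\end{proof}

\section{Upper-bounds and compactness}\label{sec:upper}

In this section and the next, Hypotheses $\triangle_{\alpha,\beta}$ and $H$ are in force.

\subsection{Compactness and a recursive inequality}
The following lemma is essentially in \cite[Section~4.1]{Sen}. We include the argument because we also need its logarithmic form.

\begin{lemma}\label{lem:height}
There is a deterministic non-increasing sequence $\ell_n\le n^{-\alpha+o(1)}$ such that, a.s., $\diam\cT(\bb_n)\le\ell_n$ for all large $n$. In particular, $\cT$ is a.s.\ compact. Under $H_d^{\log}${\rm(i)}, we can take $\ell_n\le n^{-\alpha}(\log n)^{C}$ for large $n$.
\end{lemma}

\begin{proof}
We have $\sum_{i\le n}p_i\le1+\log(W_n/w_1)=O(\log n)$. By Lemma~\ref{lem:lines}, the number $A_n$ of strict ancestors of $n$ satisfies $\E e^{A_n}\le\exp((e-1)\sum_{i<n}p_i)\le n^C$. By the Borel--Cantelli lemma, a.s.\ $A_n\le C\log n$ for large $n$. So, for large $i$, no line of descent has more than $Ci$ indices in $[2^{i-1},2^i)$.

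By the moment assumption, there is a deterministic $\Delta_n=n^{o(1)}$ with $\sum_n\Pp(\diam\bB>\Delta_n)<\infty$. Under $H_d^{\log}$(i), a power of $\log n$ will do. It remains to take
\[\ell_n:=2\sum_{i:\,2^i>n}Ci\max_{2^{i-1}\le j<2^i}\lambda_j\Delta_j.\]
For large $n$, the complete space $\cT$ lies within distance $\ell_n$ of the compact set $\cT_n$, so it is compact.
\end{proof}

Fix a gauge $h$. The content $\cH^h_\infty(A)$ is the infimum of $\sum h(\diam O_i)$ over all countable covers $(O_i)$ of $A$. It is countably subadditive, and it vanishes only if $\cH^h(A)=0$. Let $E_n\in\cG_n$ be the event that $\diam\cT(\bb_m)\le\ell_m$ for all $m\ge n$, and set\footnote{Expectations of contents are outer expectations: $c_n$ is the least mean of a $\cG_n$-measurable majorant.}
\[c_n:=\E\bigl[\cH^h_\infty(\cL_n)\mathbf 1_{E_n}\bigr]\le h(\ell_n).\]
By \eqref{eq:partition} and Lemma~\ref{lem:height},
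\begin{equation}\label{eq:summable}
\sum_nc_n<\infty\quad\Longrightarrow\quad\cH^h(\cL)=0\ \text{ a.s.}
\end{equation}
Taking $h(r)=(r\wedge1)^s$ with $s>1/\alpha$, we recover the bound $\dimh\cL\le1/\alpha$ of \cite{Sen}.

For a set $\Lambda$ of integers larger than $n$, define $c_n(\Lambda)$ like $c_n$, with $\cL_n$ replaced by the union of the $\cL_m$ such that $m\in\Lambda$ and $m\to n$. If the sets $\Lambda_i$ cover the integers larger than $n$, then $c_n\le\sum_ic_n(\Lambda_i)$.

\begin{lemma}\label{lem:rec}
Let $A\subset\bB$ depend measurably on the block, and let $r>0$. Then
\[c_n(\Lambda)\le\E[N_r(A)]\;h\bigl(2\lambda_nr+2\ell_{\min\Lambda}\bigr)+\Pp(X\notin A)\,\frac{w_n}{w_1}\sum_{m\in\Lambda}c_m.\]
\end{lemma}

\begin{proof}
Cover the copy of $A$ in $\bB_n$ by balls of radius $r$. On $E_n$, the substructures with index in $\Lambda$ that are grafted in one of these balls form a set of diameter at most $2\lambda_nr+2\ell_{\min\Lambda}$. This gives the first term.

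The other substructures are treated one by one. The event that $m\to n$ and that $X_{n,m}$ falls outside the copy of $A$ has probability at most $\Pp(X\notin A)w_n/w_1$. It is independent of $\cG_m$, and $E_n\subset E_m$. This gives the second term.
\end{proof}

\subsection{Upper-bound by the coarse spectrum}

\begin{proposition}\label{prop:upper}
If $\beta>1$, then $\dimh\cL\le s_+$ a.s.
\end{proposition}

We apply Lemma~\ref{lem:rec} to the set of points around which $\nu$ is heavy. As $\nu$ need not be doubling, we cover this set by a standard ball-growing argument.

\begin{lemma}\label{lem:heavy}
Let $r>0$, $\tau\in(0,1)$ and $R:=(1+\log_2(1/\tau))r$. The set $A:=\{x:\nu(\Ball(x,r))>\tau\}$ satisfies
\[N_{2R}(A)\le2\int\frac{\nu(\mathrm dy)}{\tau\vee\nu(\Ball(y,r))}.\]
\end{lemma}

\begin{proof}
Let $x\in A$. Since $\nu$ has mass $1$, there is an integer $1\le j\le R/r$ such that $\nu(\Ball(x,(j+1)r))\le2\nu(\Ball(x,jr))$. For $y\in\Ball(x,jr)$, both $\tau$ and $\nu(\Ball(y,r))$ are at most $\nu(\Ball(x,(j+1)r))$. So $\Ball(x,R)$ contributes at least $1/2$ to the integral. Now take a maximal family of points of $A$ at mutual distances larger than $2R$. The balls of radius $R$ around them are disjoint, and those of radius $2R$ cover $A$.
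\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume $s_+<1/\alpha$. Fix $s\in(s_+,1/\alpha)$ and $h(r)=(r\wedge1)^s$. We find $\delta>0$ such that, for every $\theta\in[\alpha s,1]$,
\begin{equation}\label{eq:boot}
c_n\le n^{-\theta+o(1)}\quad\Longrightarrow\quad c_n\le n^{-\theta-\delta+o(1)}.
\end{equation}
The left-hand bound holds for $\theta=\alpha s$. So finitely many applications of \eqref{eq:boot} give $\sum c_n<\infty$, and \eqref{eq:summable} concludes.

\emph{Step 1: children of a given order of magnitude.} Let $M\ge n\geq 2$ be integers, and set
\[\Lambda:=(M,2M],\qquad r:=(n/M)^\alpha,\qquad t:=n^{-\beta}M^{1-\theta},\qquad\tau:=M^{-\alpha s}/t\ \ge1/M.\]
The factors $M^{o(1)}$ below are uniform in $n\le M$. By assumption, $\frac{w_n}{w_1}\sum_{m\in\Lambda}c_m\le M^{o(1)}t$. If $\tau<1$, apply Lemma~\ref{lem:rec} with the set $A$ and the radius $2R$ of Lemma~\ref{lem:heavy}, noting that $h(4\lambda_nR+2\ell_M)\le M^{-\alpha s+o(1)}$. If $\tau\ge1$, apply it with $A=\emptyset$. In both cases,
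\begin{equation}\label{eq:min}
c_n(\Lambda)\le M^{o(1)}\,\E\min\bigl(t,\,M^{-\alpha s}/V_r\bigr).
\end{equation}

\emph{Step 2: a pointwise inequality.} Let $M=n^x$ with $x>1$, so that $r=n^{-\alpha(x-1)}$. We claim that
\begin{equation}\label{eq:pointwise}
\min\bigl(t,\,M^{-\alpha s}r^{-a}\bigr)\le n^{-\theta}r^{s-S(a)}\qquad\text{for all }a\ge0.
\end{equation}
For $a\ge1/\alpha$, this follows from $t=n^{-\theta-b+(x-1)(1-\theta)}$ and $\theta\ge\alpha s$. For $a<1/\alpha$, bound the minimum by the geometric mean with weights $1/x$ and $1-1/x$. This mean is $n$ to the power
\[-\theta-\alpha s(x-1)+\frac{x-\beta+\alpha a(x-1)^2}{x}
=-\theta-\alpha(x-1)\bigl(s-S(a)\bigr)-\frac{b-(x-1)(P-Qx)}{x}.\]
The last numerator is non-negative by \eqref{eq:square}, which proves \eqref{eq:pointwise}.

\emph{Step 3: summation.} For $r<1$, write $V_r=r^{\mathsf a}$ with $\mathsf a\geq0$ random, and let $\epsilon:=(s-s_+)/4$. The function $S$ is $1$-Lipschitz and constant on $[1/\alpha,\infty)$. So, as in Varadhan's lemma,
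\[\E r^{-S(\mathsf a)}\le\sum_{0\le j\le1/(\alpha\epsilon)}r^{-S(j\epsilon)-\epsilon}\,\Pp(V_r\le r^{j\epsilon})\le Cr^{-s_+-2\epsilon}.\]
By \eqref{eq:pointwise}, the expectation in \eqref{eq:min} is therefore at most $Cn^{-\theta}(n/M)^\eta$, with $\eta:=2\alpha\epsilon$. It is also at most $t\le n^{-\theta-b}M/n$, which shows that the first bound remains true for $M=n$. Take the geometric mean of these two bounds, with weights $\beta/(\eta+\beta)$ and $\eta/(\eta+\beta)$. We get
\[c_n(\Lambda)\le n^{-\theta}M^{-\delta+o(1)},\qquad\delta:=\frac{b\eta}{\eta+\beta}.\]
Summing over $M=2^in$ for $i\ge0$ proves \eqref{eq:boot}.
\end{proof}

\subsection{Upper-bound at the critical dimension}

We now argue by contradiction. If $\sum c_n=\infty$, then every index with large $c_n$ must be followed by another one, and we can extract an infinite sequence of scales. We state this in a form that also serves for Proposition~\ref{prop:sharp}.

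\begin{lemma}\label{lem:chain}
Assume $\beta>1$ and $H_d^{\log}${\rm(i)}. Let $s>\bar d\ge0$, and let $\phi,\psi$ be continuous functions such that:
\begin{itemize}
\item $0\le\phi(u)\le\bar du$ and $\E N_{e^{-u}}(\bB)\le(2+u)^Ce^{\phi(u)}$ for all $u\ge0$;
\item $\psi(L)\sim\alpha sL$ as $L\to\infty$, and for every $C'$ we have $L^{C'}h(L^{C'}e^{-\alpha L})\le e^{-\psi(L)}$ for large $L$.
\end{itemize}
If $\sum c_n=\infty$, then there are numbers $L_k\uparrow\infty$, a bounded sequence $\gamma_k\ge L_{k+1}/L_k$ and numbers $y_k\in(0,1]$ such that
\begin{equation}\label{eq:chain}
y_k=1+\frac{\phi(\alpha(\gamma_k-1)L_k)-\psi(\gamma_kL_k)}{L_k},\qquad
\gamma_ky_{k+1}\ge y_k+b-O\Bigl(\frac{\log L_k}{L_k}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $v(n):=\log(nc_n)\le\log n$. Since $\sum c_n=\infty$, there are arbitrarily large $n$ with $v(n)\ge-\frac b2\log n$. Take a large such $n$ and let $L:=\log n$.

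The function $\Phi(L'):=L+\phi(\alpha(L'-L))-\psi(L')$ is continuous on $[L,\infty)$. We have $\Phi(L)\ge v(n)$, because $c_n\le h(\ell_n)$. We also have $\Phi(L')\le L-cL'$, because $s>\bar d$. So $\Phi(L')=v(n)$ for some $L'\in[L,CL]$. Let $M:=e^{L'}$. Lemma~\ref{lem:rec} with $A=\bB$ and $r=(n/M)^\alpha$ gives
\[c_n\bigl((M,\infty)\bigr)\le\tfrac12e^{\Phi(L')-L}=\tfrac12c_n.\]
The same lemma with $A=\emptyset$ then gives
\[\tfrac12c_n\le c_n\bigl((n,M]\bigr)\le\frac{w_n}{w_1}\sum_{n<m\le M}c_m\le L^Cn^{-\beta}\max_{n<m\le M}mc_m.\]
Hence some $m\in(n,M]$ satisfies $v(m)\ge v(n)+bL-C\log L>0$.

We can repeat the argument from $m$, with the same constants. Dropping the initial term, we obtain an increasing sequence $(n_k)$ with $v(n_k)>0$, and the corresponding numbers $L_k$ and $L_k'$. Set $\gamma_k:=L_k'/L_k$ and $y_k:=v(n_k)/L_k$. Then \eqref{eq:chain} follows, since $\gamma_ky_{k+1}\ge v(n_{k+1})/L_k$.
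\end{proof}

Given the constants $P,Q,\gamma$ associated with some $a<1/\alpha$, define $\epsilon_k$ by
\begin{equation}\label{eq:eps}y_k=P-(Q+\epsilon_k)\gamma_k.\end{equation}
By \eqref{eq:square}, the inequality in \eqref{eq:chain} becomes
\begin{equation}\label{eq:drift}
\gamma_k(y_{k+1}-y_k)\ge Q(\gamma_k-\gamma)^2+\epsilon_k\gamma_k(\gamma_k-1)-O\Bigl(\frac{\log L_k}{L_k}\Bigr).
\end{equation}
The function $Q(x-\gamma)^2+x(x-1)$ has a positive minimum on $[1,\infty)$. So, when $\epsilon_k>0$, the first two terms on the right add up to at least $c(\epsilon_k\wedge1)$.

\begin{proposition}\label{prop:gaugeupper}
In the setting of Theorem~\ref{thm:gauge}, if $\kappa>\kappa_*$ then $\cH^{h_\kappa}(\cL)=0$ a.s.
\end{proposition}

\begin{proof}
Take $h=h_\kappa$ and suppose that $\sum c_n=\infty$. Fix $\kappa'\in(\kappa_*,\kappa)$. Lemma~\ref{lem:chain} applies with $\phi(u)=du$ and $\psi(L)=\alpha S(d)L+\alpha\kappa'L/(\log L)^2$. With the constants associated with $a=d$, we find
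\[\epsilon_k=\frac{\alpha\kappa'}{(\log(\gamma_kL_k))^2}.\]
The error term in \eqref{eq:drift} is $o(\epsilon_k)$, so $(y_k)$ is eventually strictly increasing. It is bounded, so its increments tend to $0$, and \eqref{eq:drift} forces $\gamma_k\to\gamma$.

This has two consequences. First, $\log(\gamma_kL_k)\le(1+o(1))k\log\gamma$. Second, $y_k$ increases to $P-Q\gamma$, so that
\[z_k:=\frac{P-Q\gamma-y_k}{Q\gamma}=\frac{\gamma_k-\gamma}{\gamma}+O(\epsilon_k)\]
is eventually positive and decreases to $0$. Since $(\gamma_k-\gamma)^2/\gamma^2=z_k^2+o(\epsilon_k)$, we get from \eqref{eq:drift} and \eqref{eq:kappa} that
\[z_k-z_{k+1}\ge(1-o(1))\Bigl(z_k^2+\frac{\gamma-1}{Q\gamma}\epsilon_k\Bigr)\ge(1-o(1))\Bigl(z_k^2+\frac\chi{k^2}\Bigr),\qquad\chi:=\frac{\kappa'}{4\kappa_*}>\frac14.\]

We finish with the usual Riccati argument for Kneser's criterion. Choose $\eta\in(0,1)$ with $4\eta^2\chi>1$. Then $\eta(u^2+\chi)-u\ge c$ for all real $u$. For $u_k:=kz_k$ and large $k$,
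\[u_{k+1}-u_k=z_{k+1}-k(z_k-z_{k+1})\le\frac{u_k-\eta(u_k^2+\chi)}k\le-\frac ck.\]
So $u_k\to-\infty$, which contradicts $z_k>0$. Hence $\sum c_n<\infty$ and \eqref{eq:summable} applies.
\end{proof}

\section{Lower-bounds}\label{sec:lower}

All our lower-bounds go through the following form of the energy method.

\begin{lemma}\label{lem:energy}
Let $h$ be a gauge, let $\delta_K>0$ tend to $0$, and let $\pi_K$ be random finite measures on $\cT$ with $\E\pi_K(\cT)=1$. Suppose that $\liminf_K\dist(\supp\pi_K,\cT_n)>0$ for every $n$, and that
\[\cE_K:=\iint\frac{\pi_K(\mathrm dy)\pi_K(\mathrm dy')}{h(\dist(y,y')+\delta_K)}\qquad\text{satisfies}\qquad\sup_K\E\cE_K<\infty.\]
Then $\cH^h(\cL)=\infty$ a.s.
\end{lemma}

\begin{proof}
Since $h\le1$, we have $\pi_K(\cT)^2\le\cE_K$. By the Paley--Zygmund and Markov inequalities, there are $c$ and $C$ such that the event $\{\pi_K(\cT)\ge1/2,\ \cE_K\le C\}$ has probability at least $c$ for every $K$. With probability at least $c$, it occurs for infinitely many $K$. As $\cT$ is compact, the corresponding measures have a weak limit point $\pi$. This measure is non-zero and is carried by $\cL$. It satisfies $\iint\mathrm d\pi\,\mathrm d\pi/h(\dist+\delta)\le C$ for every $\delta>0$, and so also for $\delta=0$.

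For $\pi$-almost every $y$, it follows that
\[\frac{\pi(\Ball(y,r))}{h(r)}\le\int_{\Ball(y,r)}\frac{\pi(\mathrm dy')}{h(\dist(y,y'))}\underset{r\to0}{\longrightarrow}0.\]
By Egorov's theorem, the convergence is uniform on a compact set $\Gamma\subset\cL$ with $\pi(\Gamma)>0$. The mass distribution principle gives $\cH^h(\Gamma)=\infty$. Thus $\bH_1=\infty$ with positive probability, hence a.s.\ by Proposition~\ref{prop:01}.
\end{proof}

For a parameter $x>1$, we will use the windows of indices
\begin{equation}\label{eq:windows}
n_k:=\lceil\exp(x^{k+k_0})\rceil,\qquad G_k:=\{g_i:n_k\le i<2n_k\},\qquad k\ge1.
\end{equation}
The integer $k_0$ is taken so large that $n_{k+1}\ge2n_k$ and that all the weights in the windows are positive. Note that $n_{k+1}=n_k^{x+o(1)}$ and $\prod_{l<k}n_l=n_k^{1/(x-1)+o(1)}$.

\subsection{Case \texorpdfstring{$\beta\le1$}{beta at most 1} and use of two typical points}

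\begin{proposition}\label{prop:small}
If $\beta\le1$, then $\dimh\cL\ge1/\alpha$ a.s.
\end{proposition}

\begin{proof}
Hypothesis $\triangle_{\alpha,\beta}$ gives $W_j=j^{1-\beta+o(1)}$. Hence $p_j\le j^{-1+o(1)}$ and $p_{g_j}=j^{-1+o(1)}$. Fix $0<s<1/\alpha$ and $h(r)=(r\wedge1)^s$, and take the windows \eqref{eq:windows} with $\alpha xs<1$. We use the notation of Section~\ref{sec:typical}, with $n=\max G_K$ and with $\epsilon$ such that $q>0$. Set
\[Z_k:=\sum_{i\in G_k}\frac{\zeta_i}{n_kqp_i},\qquad Z:=\prod_{k=1}^KZ_k,\qquad\pi_K(\cdot):=\E\bigl[Z\ind{Y\in\cdot}\mid(\omega_m)_{m\ge1}\bigr].\]
By Lemma~\ref{lem:lines}, $\E\pi_K(\cT)=1$. If $Z>0$ and $k\le K$, then the path from the root to $Y$ travels a distance at least $\epsilon\min_{i\in G_k}\lambda_i$ inside a block with index in $G_k$. This gives the condition on the supports in Lemma~\ref{lem:energy}.

Let $t_k:=\max_{i\in G_k}(n_kqp_i)^{-1}=n_k^{o(1)}$. The variable $Z_k$ has mean $1$ and variance at most $t_k$, and setting one $\zeta_j$ to $1$ increases it by at most $t_k$. Apply Lemma~\ref{lem:lines} to $ZZ'$. Each window lying entirely above $j$ contributes a factor $1$. For the other windows we use the Cauchy--Schwarz inequality. Uniformly in $K$, we get
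\[\E[ZZ';\text{ the lines meet at }j]\le p_j^2\prod_{k:\,\min G_k\le j}\bigl((1+t_k)^2+t_k\bigr)\le Cj^{-2+o(1)}.\]

Let $\delta_K:=n_K^{-\alpha}$. Suppose that $Z>0$ and that the lines meet at $j$. If $j\ge\min G_K$, then $\delta_K\ge j^{-\alpha}$. Otherwise, the first window $G_k$ lying entirely above $j$ has $k\le K$ and $n_k\le Cj^x$, and $\dist(Y,Y')\ge\epsilon\min_{i\in G_k}\lambda_i$. In both cases, $\dist(Y,Y')+\delta_K\ge cj^{-\alpha x+o(1)}$. Therefore
\[\E\cE_K\le C\sum_jj^{-2+\alpha xs+o(1)}<\infty,\]
and Lemma~\ref{lem:energy} gives $\dimh\cL\ge s$.
\end{proof}

\subsection{Case \texorpdfstring{$\beta>1$}{beta larger than 1} and measures on selected lines of descent}

\subsubsection{A criterion for infinite measure}
An \emph{$\epsilon$-test function} is a measurable function $f(\bB,y)\in[0,1]$ of a block and one of its points, which vanishes when $\haut(y)<\epsilon$ and has positive mean $\E f(\bB,X)$. We usually omit the first argument. Such a function selects the places where a line of descent may leave a block.

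Let $G_0=\{1\},G_1,G_2,\dots$ be non-empty finite sets of indices with positive weights, such that $\max G_k<\min G_{k+1}$. Fix $\epsilon\in(0,1]$, and let $f_k$ be $\epsilon$-test functions with means $q_k$. Set
\[n_k:=\#G_k,\qquad\ul_k:=\min_{i\in G_k}\lambda_i,\qquad\uw_k:=\min_{i\in G_k}\frac{w_i}{W_\infty},\qquad r_k:=\frac{\ul_{k+1}}{\ul_k},\]
\[\Pi_k:=\prod_{l<k}n_{l+1}\uw_lq_l,\qquad
e_k:=\frac1{q_k^2}\,\E\iint\frac{f_k(y)f_k(y')\,\nu(\mathrm dy)\nu(\mathrm dy')}{h\bigl(\ul_k\bD(y,y')+\epsilon\ul_{k+1}\bigr)}.\]
One may think of $\Pi_k$ as the number of selected blocks in generation $k$, and of $e_k$ as the energy of one of them.

\begin{proposition}\label{prop:criterion}
If $\beta>1$ and $\sum_ke_k/\Pi_k<\infty$, then $\cH^h(\cL)=\infty$ a.s.
\end{proposition}

\begin{proof}
For $\bi=(i_0,\dots,i_K)\in G_0\times\dots\times G_K$, set
\[Z(\bi):=\prod_{l<K}\frac{\ind{i_{l+1}\to i_l}}{n_{l+1}\Pp(i_{l+1}\to i_l)}\cdot\frac{f_l(\bB_{i_l},X_{i_l,i_{l+1}})}{q_l},\qquad
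\pi_K:=\sum_\bi Z(\bi)\,\frac{f_K\,\nu_{i_K}}{q_K}.\]
The factors are independent, so $\E\pi_K(\cT)=1$. For $k\le K$ and $n<\min G_k$, the support of $\pi_K$ is at distance at least $\epsilon\ul_k$ from $\cT_n$.

Take $\delta_K:=\epsilon\ul_{K+1}$ and expand $\cE_K$ as a sum over pairs $(\bi,\bi')$. Each block has only one parent. So a pair contributes only if, for some $k\le K$, its two sequences agree up to rank $k$ and differ at all later ranks. There are at most $\prod_{1\le l\le k}n_l\prod_{k<l\le K}n_l^2$ such pairs.

For such a pair, the argument of $h$ is at least $\ul_k\bD_{i_k}(y,y')+\epsilon\ul_{k+1}$. Here $y=X_{i_k,i_{k+1}}$ and $y'=X_{i_k,i'_{k+1}}$ if $k<K$, while $y$ and $y'$ are the integration variables if $k=K$. After this substitution, the expectation factorises:
\begin{itemize}
\item each rank $l<k$ gives at most $(n_{l+1}^2\uw_lq_l)^{-1}$, since $f_l^2\le f_l$ and $\Pp(i_{l+1}\to i_l)\ge\uw_l$;
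\item the block $\bB_{i_k}$ and its two points give $e_k$;
\item the remaining factors give $\prod_{k<l\le K}n_l^{-2}$.
\end{itemize}
Summing, we get $\E\cE_K\le\sum_{k\le K}e_k/\Pi_k$, and Lemma~\ref{lem:energy} applies.
\end{proof}

\subsubsection{Construction of test functions}
Call a pair $(a,d)$ of non-negative numbers \emph{admissible} if there are $\epsilon\in(0,1]$ and $C$ with the following property. For every $r\le\epsilon$, there is an $\epsilon$-test function $f$, with mean $q$, such that
\begin{equation}\label{eq:adm}
q\ge r^{a-d}/C\qquad\text{and a.s.}\qquad\int_{\Ball(y,t)}f\,\mathrm d\nu\le Cq\,(t\wedge1)^d\quad\text{for all }y\in\bB,\ t\ge r.
\end{equation}

\begin{lemma}\label{lem:adm}
The pair $(a,a)$ is admissible if $a=0$ or $0<a<d_\nu$. The pair $(a,d)$ is admissible if $0<d<F(a')$ for some $a'<a$.
\end{lemma}

\begin{proof}
For the first claim, let $f$ be the indicator of
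\[\{y:\haut(y)\ge\epsilon\text{ and }\nu(\Ball(y,t))\le t^a/\epsilon\text{ for all }t>0\}.\]
Its mean is positive for small $\epsilon$. If $a=0$, this is Hypothesis $H$. If $0<a<d_\nu$, the event $\{\underline d(X)>a\}$ has positive probability, and on it $X$ is not an atom, hence is a.s.\ different from $\rho$. A ball of radius $t$ that meets the set has mass at most $1\wedge((2t)^a/\epsilon)$, so \eqref{eq:adm} holds.

For the second claim, consider the compact sets
\[A_\epsilon:=\{y:\haut(y)\ge2\epsilon\text{ and }\nu(\Ball(y,t))\ge t^a\text{ for all }t\le\epsilon\}.\]
Every $y\ne\rho$ with $\overline d(y)\le a'$ lies in $A_{1/j}$ for some integer $j$. We use Frostman's lemma for compact metric spaces (\cite{How}, \cite[Theorem~8.17]{Mat}): a compact set of dimension larger than $d$ carries a probability measure $\eta$ such that $\eta(O)\le C(\diam O)^d$ for all Borel sets $O$. Since $d<F(a')$, there are deterministic $\epsilon$ and $C_0$ such that, with some probability $p>0$, the set $A_\epsilon$ carries a probability measure $\eta$ with $\eta(\Ball(y,t))\le C_0t^d$ for all $y$ and $t$.

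The pairs (block, $\eta$) with these properties form a closed set with compact sections. So $\eta$ can be chosen as a Borel function of the block, by the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kec}. Set $\eta:=0$ when there is no such measure. For $r\le\epsilon$, define
\[f(y):=\frac{r^{a-d}}{C_0}\int\frac{\ind{\bD(y,z)\le r}}{\nu(\Ball(z,r))}\,\eta(\mathrm dz).\]
Then $f(y)\le r^{-d}\eta(\Ball(y,r))/C_0\le1$, and $f$ vanishes where $\haut<\epsilon$. By Fubini's theorem, $q=pr^{a-d}/C_0$, and $\int_{\Ball(y,t)}f\,\mathrm d\nu\le(q/p)\,\eta(\Ball(y,2t))$ for $t\ge r$. This proves \eqref{eq:adm}.
\end{proof}

\subsubsection{Lower-bound by the fine spectrum}

\begin{proposition}\label{prop:lower}
Let $\beta>1$. If $(a,d)$ is admissible, then $\dimh\cL\ge S(a)-a+d$ a.s. Consequently, $\dimh\cL\ge s_-$ a.s.
\end{proposition}

\begin{proof}
Let $0<s<S(a)-a+d$ and $h(r)=(r\wedge1)^s$. Use the windows \eqref{eq:windows}, with $x$ to be chosen, so that $r_k=n_k^{-\alpha(x-1)+o(1)}$. Let $f_k$ be the test function given by \eqref{eq:adm} for $r=r_k\wedge\epsilon$. Splitting the integral in $e_k$ into dyadic annuli, we get for large $k$
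\begin{equation}\label{eq:ek}
e_k\le C\ul_k^{-s}\sum_{j\ge0,\ 2^jr_k\le1}(2^jr_k)^{d-s}\le n_k^{\alpha s+\alpha(x-1)(s-d)_++o(1)}.
\end{equation}
On the other hand, $n_l\uw_lq_l\ge n_l^{-b-\alpha(x-1)(a-d)+o(1)}$, so
\[\Pi_k=n_k\prod_{l<k}n_l\uw_lq_l\ge n_k^{1-\frac b{x-1}-\alpha(a-d)+o(1)}.\]
Thus Proposition~\ref{prop:criterion} applies as soon as
\[\alpha(s-d)+\alpha(x-1)(s-d)_+<1-\alpha a-\frac b{x-1}.\]
If $a<1/\alpha$, take for $x$ the constant $\gamma$ associated with $a$. By \eqref{eq:square} the right-hand side is $Q\gamma$, and the inequality holds because $\alpha(s-d)<Q$. If $a\ge1/\alpha$, then $\alpha(s-d)<1-\alpha a\le0$, and the inequality holds for large $x$. This proves the first claim.

By Lemma~\ref{lem:adm} and the continuity of $S$, we get $\dimh\cL\ge S(a)-J(a)$ whenever $a\le d_\nu$ or $F(a)>0$. In the remaining case, $S(a)-J(a)=S(a)-a\le S(0)$, and $(0,0)$ is admissible.
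\end{proof}

\subsubsection{Lower-bound at the critical dimension}

\begin{proposition}\label{prop:gaugelower}
In the setting of Theorem~\ref{thm:gauge}, $\cH^{h_{\kappa_*}}(\cL)=\infty$ a.s.
\end{proposition}

\begin{proof}
Let $h=h_{\kappa_*}$, and let $P,Q,\gamma$ be associated with $a=d$. We modify the windows using the classical comparison function $x(t):=\sqrt{t\log t}$, which satisfies
\begin{equation}\label{eq:ode}
x''(t)=-\frac{x(t)}{4t^2}\Bigl(1+\frac1{(\log t)^2}\Bigr).
\end{equation}
Set $\Sigma_k:=\gamma^kx(k)$ and $L_k:=\Sigma_{k+1}-\Sigma_k$. We number the windows from a large integer $k_0$ instead of $0$. Take $G_{k_0}=\{1\}$, and for $k>k_0$ let $G_k$ be the set of integers in $[n_k,2n_k)$, with $n_k:=\lceil e^{L_k}\rceil$. All the $f_k$ are equal to the indicator of
\[\{y:\haut(y)\ge\epsilon\text{ and }\nu(\Ball(y,t))\le t^d(\log1/t)^C\text{ for all }t\le\epsilon\},\]
which has positive mean for small $\epsilon$ by $H_d^{\log}$(iii). Since $\log L_k=O(k)$, Hypothesis $H_d^{\log}$(i) gives
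\[\log\Pi_k=L_k-b\Sigma_k+O(k^2).\]

We again split $e_k$ into dyadic annuli. As $h(t)/t^d$ is increasing near $0$, we get for large $k$
\[e_k\le L_{k+1}^C\sum_{j\ge0,\ 2^jr_k\le1}\frac{(2^jr_k)^d}{h(\epsilon2^j\ul_{k+1})}\le L_{k+1}^{C+2}\,\frac{r_k^d}{h(\epsilon\ul_{k+1})}.\]
Now $\log r_k=-\alpha(L_{k+1}-L_k)+O(k)$ and $\log\ul_{k+1}=-\alpha L_{k+1}+O(k)$. Therefore
\begin{equation}\label{eq:ratio}
\log\frac{e_k}{\Pi_k}\le\bigl(QL_{k+1}-PL_k+b\Sigma_k\bigr)+\frac{\alpha\kappa_*L_{k+1}}{(\log(\alpha L_{k+1}))^2}+O(k^2).
\end{equation}

Let $T_k:=Q\gamma^{k+2}x(k)/(4k^2)$. The bracket in \eqref{eq:ratio} is $Q\Sigma_{k+2}-(P+Q)\Sigma_{k+1}+(P+b)\Sigma_k$. By \eqref{eq:square} and \eqref{eq:ode}, it equals
\[Q\gamma^{k+2}\bigl(x(k+2)-2x(k+1)+x(k)\bigr)=-T_k\Bigl(1+\frac1{(\log k)^2}+O\Bigl(\frac1k\Bigr)\Bigr).\]
Next, $L_{k+1}=\gamma^{k+1}(\gamma-1)x(k)(1+O(1/k))$ and $\log(\alpha L_{k+1})=k\log\gamma+O(\log k)$. By \eqref{eq:kappa}, the second term in \eqref{eq:ratio} is then $T_k(1+O(\log k/k))$. The leading terms cancel, and
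\[\log\frac{e_k}{\Pi_k}\le-(1+o(1))\frac{T_k}{(\log k)^2}.\]
Since $T_k$ grows exponentially, $\sum e_k/\Pi_k<\infty$ and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dim} and~\ref{thm:gauge}]
Compactness is in Lemma~\ref{lem:height}, and the bound $\dimh\cL\le1/\alpha$ follows from \eqref{eq:summable}. Propositions~\ref{prop:upper}, \ref{prop:small} and~\ref{prop:lower} give the rest of Theorem~\ref{thm:dim}. Theorem~\ref{thm:gauge} follows from Propositions~\ref{prop:01}, \ref{prop:gaugeupper} and~\ref{prop:gaugelower}, since $h_\kappa(r)$ decreases with $\kappa$ for small $r$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Comparison of the hypotheses}\label{app:hyp}
The three hypotheses of \cite{Sen} on the sequences include our upper bounds on $\lambda_n$ and $w_n$. Let $G^\epsilon:=\{k:\lambda_k\ge k^{-\alpha-\epsilon},\ w_k\ge k^{-\beta-\epsilon}\}$. By a diagonal extraction, the sequence $(g_n)$ exists as soon as $\#(G^\epsilon\cap[1,n])=n^{1+o(1)}$ for every $\epsilon>0$. We check this in each case, with $\delta>0$ arbitrarily small.
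\begin{itemize}
\item For $\beta>1$, it is assumed in \cite{Sen} that a subset of $G^\epsilon\cap[n,2n]$ has $n^{1+o(1)}$ elements.
\item For $\beta<1$, it is assumed that $G^\epsilon\cap[1,n]$ carries a positive fraction of $W_n=n^{1-\beta+o(1)}$. The indices below $n^{1-\delta}$ carry $o(W_n)$, and each of the others has weight at most $n^{-\beta+|\beta|\delta+o(1)}$. So the set has at least $n^{1-|\beta|\delta+o(1)}$ elements.
\item For $\beta=1$, the assumption implies that the sum of the $p_k$ over $G^\delta\cap[n,n^{1+\delta}]$ tends to infinity. Each term is at most $n^{-1+o(1)}$, and $G^\delta\subset G^\epsilon$ for $\delta<\epsilon$.
\end{itemize}
Hypothesis $H_d$ of \cite{Sen} includes the moments of the diameter and the bound $\E N_r(\bB)\le r^{-d+o(1)}$. For $d>0$, it forces the local dimension to be $d$ everywhere. For $d=0$, it asks that $\nu$ charge every point of a finite block that is not a.s.\ a single point. In both cases, $d_\nu=d$ and $\Pp(X\ne\rho)>0$.

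\subsection{Computation of the bounds}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) If $d_\nu\ge d$, then $s_-\ge S(d)$. Since $s_+\le1/\alpha$, this settles the case $d_\nu\ge1/\alpha$. Next, a ball of radius $r/2$ has mass at most $r^a$ if it contains a point $y$ with $\nu(\Ball(y,r))\le r^a$. So $\Pp(V_r\le r^a)\le r^a\,\E N_{r/2}(\bB)$, and the covering assumption gives $I(a)\ge(a-d)_+$. As $S$ is non-decreasing and $1$-Lipschitz, $s_+\le S(d)$.

(ii) This is the standard multifractal computation. Write $\sigma(\bq):=S(a_\bq)-a_\bq+d_\bq$, and note that $d_\bq\le a_\bq$, with equality only for $\bq=(\mathsf p_i)$. Under the open set condition, the self-similar measure with positive probabilities $\bq$ gives no mass to sets of dimension less than $d_\bq$, see \cite{AP}. A ball of radius $r$ around $y$ contains every cylinder of diameter at most $r$ that contains $y$. So, by the law of large numbers, $\overline d(y)\le a_\bq$ for almost every $y$ under that measure. Hence $F(a_\bq)\ge d_\bq$ and $J(a_\bq)\le a_\bq-d_\bq$. By continuity, $s_-\ge\max\sigma$.

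For $t\in[0,1]$, define $T(t)$ by $\sum\mathsf p_i^t\mathsf r_i^{T(t)}=1$, and let $\bq(t):=(\mathsf p_i^t\mathsf r_i^{T(t)})_i$. Then $d_{\bq(t)}=ta_{\bq(t)}+T(t)$. Consider the minimal words $u$ whose cylinder has diameter at most $r$. With multiplicative notation, they satisfy $cr\le\mathsf r_u\le Cr$ and $\sum_u\mathsf p_u^t\mathsf r_u^{T(t)}=1$. Since $V_r\ge\mathsf p_u$ when the coding of $X$ starts with $u$,
\[\Pp(V_r\le r^a)\le\sum_u\mathsf p_u(r^a/\mathsf p_u)^{1-t}\le Cr^{(1-t)a-T(t)}.\]
Hence $S(a)-I(a)\le S(a)-(1-t)a+T(t)$ for every $t\in[0,1]$. The right-hand side is at most $\sigma(\bq(t))$ in each of three cases: $a=a_{\bq(t)}$; $t=1$ and $a\le a_{\bq(1)}$; $t=0$ and $a\ge a_{\bq(0)}$. By the intermediate value theorem, every $a$ falls in one of them. So $s_+\le\max\sigma$.
\end{proof}

To obtain \eqref{eq:between}, take $\bq=(q,1-q)$. Then $a_\bq-d_\bq=O((q-p)^2)$ near $p$, while $a_\bq$ is a non-constant affine function of $q$ and $S'(d_\nu)>0$. So $\max\sigma>S(d_\nu)$. Also $\sigma(\bq)\le S(d_\bq)\le S(1)$, where the first inequality is strict for $q\ne p$ and the second is strict for $q=p$.

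\subsection{Two blocks with the same spectra}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix $0<d_+<1/\alpha$ and $s_0\in(d_+,S(d_+))$, and let $\gamma_+$ be the constant $\gamma$ associated with $d_+$. Given $d_-\in(0,d_+)$ and a positive sequence $u_j\uparrow\infty$, define for $u\geq0$
\[\phi(u):=\max\Bigl(d_-u,\ \sup_j\bigl(d_+u_j-s_0(u_j-u)_+\bigr)\Bigr).\]
This function is continuous and non-decreasing, with $d_-u\le\phi(u)\le d_+u$ and $\phi(u_j)=d_+u_j$. The $j$-th term exceeds $d_-u$ only if
\[\frac{s_0-d_+}{s_0-d_-}<\frac u{u_j}<\frac{d_+}{d_-}.\]
We take $d_-$ so close to $d_+$ that this interval lies in $(\gamma_+^{-1/2},\gamma_+^{1/2})$ and that $S(d_-)>d_+$. Both sequences used below have $u_{j+1}\ge\gamma_+u_j$ for large $j$. So $\phi(u)/u$ has lower limit $d_-$ and upper limit $d_+$.

The block is $\{0,1\}^{\mathbb N}$, with the fair coin-tossing measure and any root. Two sequences whose longest common prefix has length $i$ are at distance $e^{-t_i}$, where $t_i:=\min\{u:\phi(u)=i\log2\}$. For $u\ge0$, the balls of radius $e^{-u}$ are cylinders, with mass between $\frac12e^{-\phi(u)}$ and $e^{-\phi(u)}$. It follows that $d_\nu=d_-$, that $F=d_-\mathbf 1_{[d_+,\infty)}$, and that $I$ is $0$ on $[0,d_+]$ and infinite beyond. Hence $s_-=S(d_-)<S(d_+)=s_+$.

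\emph{First block: $u_j=\alpha(\gamma_+-1)\gamma_+^j$.} Let $s\in(s_0,S(d_+))$. We follow the proof of Proposition~\ref{prop:lower} with $a=d=d_+$, $x=\gamma_+$, $g_n=n$ and $f_k=\ind{\haut=1}$, so that $q_k=1/2$. Here $r_k$ is within a constant factor of $e^{-u_{k+k_0}}$. So $\nu(\Ball(y,t))\le Cr_k^{d_+}(t/r_k)^{s_0}$ for $t\ge r_k$, and $e_k\le C\ul_k^{-s}r_k^{d_+-s}$. The final bound in \eqref{eq:ek} therefore holds, and the rest of that proof gives $\dimh\cL\ge s$. Thus $\dimh\cL=s_+$.

\emph{Second block: $u_j=j!$.} Let $s'>s>S(d_-)$ and $h(r)=(r\wedge1)^{s'}$, and suppose that $\sum c_n=\infty$. Lemma~\ref{lem:chain} applies with $\bar d=d_+$ and $\psi(L)=\alpha sL$. With the constants associated with $d_-$, the definition \eqref{eq:eps} gives
\[\epsilon_k=\alpha\bigl(s-S(d_-)\bigr)-\frac{\phi(u)-d_-u}{\gamma_kL_k},\qquad\text{where }u=\alpha(\gamma_k-1)L_k.\]
Let $j$ be large and suppose that $L_k\in[j^{1/3}j!,\,j^{2/3}j!]$. Then $u=o(u_{j+1})$, so $\phi(u)-d_-u\le d_+u_j=o(L_k)$. Thus $\epsilon_k$ is bounded away from $0$, and \eqref{eq:drift} gives $y_{k+1}-y_k\ge c$, with $c$ independent of $j$. Since $L_{k+1}/L_k$ is bounded, the number of consecutive such $k$ tends to infinity with $j$. This contradicts $y_k\in(0,1]$. By \eqref{eq:summable}, $\dimh\cL\le s'$, and so $\dimh\cL=s_-$.
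\end{proof}

\end{document}
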